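# Spatial chaos and fractal dimension of planar Swift–Hohenberg patterns using resonant waves and phase space analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article proves that the planar Swift–Hohenberg (SH) equation has arbitrarily small stationary patterns whose rows form chaotic spatial series. The patterns have positive topological entropy, a positive spatial Lyapunov exponent, and a phase portrait of fractal dimension greater than 1. For the cubic equation this holds exactly when the bifurcation parameter $\epsilon$ is positive, whereas the best earlier range known to us is $\epsilon\ge1.969\ldots$. With a quadratic term it holds for all $\epsilon>0$ outside one line and one explicit curve. The main tool is a new criterion that deduces positive entropy of a reversible system from finitely many periodic orbits, in the presence of any number of neutral directions. No computer assistance is used.

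## 1. Introduction

A row of a two-dimensional pattern can be read as a signal in which position plays the role of time. Banerjee, Jha, Iyengar and Janaki [1] applied this idea to three simulated images of the SH equation. They estimated positive Lyapunov exponents and fractal dimensions between 1 and 2, and concluded that the spatial series are chaotic and fractal.

Such estimates describe a finite range of scales. Solutions are smooth, so the graph of a row has dimension exactly 1, and a finite row cannot certify a Lyapunov exponent. An exact form of their conclusion should concern unbounded patterns and the set that these trace out in phase space. We prove it for patterns that persist for all time.

Rigorous results on chaotic stationary patterns have mainly concerned one space dimension. For the cubic equation, van den Berg and Lessard [2] proved positive entropy for $\epsilon\ge2$. Czwórnóg and Wilczak [3] extended the range to $\epsilon\ge1.969\ldots$. Both proofs are computer-assisted and use saddle-focus equilibria that exist only for $\epsilon>3/2$. Other work gives localized solutions for small negative $\epsilon$ [4], and, in the plane, interfaces, quasipatterns and periodic patterns [5–7]. Space-time chaos is known for a perturbed SH equation [8]. None of these results gives chaos at the value $\epsilon=0.3$ used in [1].

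We reach all positive $\epsilon$ by using the second space direction. A resonance among six oblique waves produces a slow beat, and the beat drives a roll amplitude chaotically. The difficulty is that many neutral modes are also present, and their drift could destroy the chaos. Homburg, Lamb and Turaev [9] overcame such drift in reversible systems with one neutral direction transverse to the flow. Our criterion allows any number.

Section 2 states the result. Section 3 converts the problem to an ordinary differential equation. Section 4 proves the entropy criterion, and Section 5 verifies its hypotheses. Section 6 derives the entropy, Lyapunov exponent and dimension, and Section 7 is a summary.

## 2. Stationary patterns generated by the SH equation

The equation is
$$\partial_t\psi=\epsilon\psi-(\nabla^2+1)^2\psi+v\psi^2-\psi^3,\qquad (x,y)\in\mathbb R^2. \tag{1}$$
A *pattern set* is a set of stationary solutions with a common period in $y$ that is compact in $C^4_{\rm loc}$ and invariant under translation in $x$. Its entropy is the topological entropy of that translation flow. Its *phase portrait* is the set of data $(\psi,\psi_x,\psi_{xx},\psi_{xxx})$ at $x=0$.

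For $\epsilon>0$ define the Landau coefficient
$$g=3-v^2\left(\frac4{1-\epsilon}+\frac2{9+24\sqrt\epsilon+15\epsilon}\right),$$
with $g=3$ whenever $v=0$. Note that $g>0$ for every $v$ if $\epsilon>1$.

**Theorem 1.** *Let $\epsilon>0$. Suppose that $v=0$, or that $\epsilon\ne1$ and $g\ne0$. Then there are pattern sets $\mathcal K$ of arbitrarily small supremum norm with the following properties.*

1. *Translation in $x$ has positive entropy on $\mathcal K$, and even on the set of rows $\{\psi(\cdot,0):\psi\in\mathcal K\}$.*
2. *The phase portrait lies on a finite-dimensional manifold on which translation is a smooth local flow. It carries an ergodic measure with a positive Lyapunov exponent for this flow.*
3. *The phase portrait has finite upper box-counting dimension, and its lower box-counting dimension exceeds 1.*

*If $\epsilon\le-v^2/4$, every pattern set has zero entropy. In particular, for $v=0$, pattern sets of positive entropy exist if and only if $\epsilon>0$.*

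This decides all four parameter pairs simulated in [1].

| $\epsilon$ | $v$ | Reason | Chaotic pattern sets |
|---|---|---|---|
| 0.3 | 0.1 | $g>0$ | exist |
| 0.3 | 1 | $g<0$ | exist |
| −0.3 | 0.1 or 1 | $\epsilon<-v^2/4$ | do not exist |

The zero-entropy statement has a short proof. Multiply the stationary equation by $\psi$, and average over $y$ and over an invariant probability measure. Derivatives average to zero, so
$$\big\langle((\nabla^2+1)\psi)^2+\psi^2(\psi^2-v\psi-\epsilon)\big\rangle=0.$$
If $\epsilon\le-v^2/4$, the second term is at least $\psi^2(\psi-v/2)^2$. The measure is then carried by constants, and the variational principle gives zero entropy.

The exclusion of $\epsilon=1$, $v\ne0$ is necessary for small patterns. There the averaged equation reads $\langle\psi^2(v-\psi)\rangle=0$, which forces $\psi=0$ almost surely when $|\psi|<|v|$.

From now on we assume the hypotheses of the existence statement. Rescaling space by $(1+\sqrt\epsilon)^{1/2}$ and $\psi$ by $1+\sqrt\epsilon$ turns the stationary equation into
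$$P(-\nabla^2)u=\nu u^2-u^3,\qquad P(s)=(s-1)(s-\sigma), \tag{2}$$
where
$$\sigma=\frac{1-\sqrt\epsilon}{1+\sqrt\epsilon}\in(-1,1),\qquad \nu=\frac v{1+\sqrt\epsilon}.$$

## 3. Conversion of the patterns to a finite-dimensional spatial series

### 3.1 Resonant waves and their interaction coefficients

For $1<\alpha<\sqrt3$ put
$$q=\frac{\alpha+3/\alpha}4,\qquad p=\frac{3/\alpha-\alpha}2,\qquad \kappa=\frac{\sqrt{(\alpha^2-1)(9-\alpha^2)}}{4\alpha}.$$
The vectors
$$k_0=(0,1),\quad k_1=(\kappa,q),\quad k_2=(\kappa,-q),\quad k_3=(-2\kappa,-p),\quad k_4=(-2\kappa,p)$$
have length 1. We call them and their negatives *active*, and call $\pm k_1,\dots,\pm k_4$ *oblique*. The functions $1,q,p$ of $\alpha$ are linearly independent. Hence every integer relation among the $k_j$ that holds identically in $\alpha$ is a multiple of
$$2k_1+2k_2+k_3+k_4=0. \tag{3}$$

Put $G=-1/P$ and $w=4\nu^2$. Terms with a factor $w$ are omitted when $v=0$.

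The *amplitude* of a list of vectors with sum zero is a sum over trees whose labelled leaves are those vectors and whose inner vertices have valence 3 or 4. A vertex contributes the factor $-2\nu$ or $6$, respectively. An inner edge contributes $G(|K|^2)$, where $K$ is the sum of the leaves on one side. Resonant amplitudes of this kind are a classical obstruction to integrability [10].

For unit vectors, the list $(k,-k,k',-k')$ has amplitude $\gamma(k\cdot k')$, where
$$\gamma(c)=6+w\big(G(0)+G(2+2c)+G(2-2c)\big),\qquad \gamma(\pm1)=2g.$$
Let $V$ be the amplitude of $(k_1,k_1,k_2,k_2,k_3,k_4)$, and put
$$\beta=6\gamma(q)-4g-4\gamma(\kappa^2-q^2)+\gamma(2\kappa^2+pq)+\gamma(2\kappa^2-pq).$$

**Lemma 1.** *None of the rational functions $\beta$, $\gamma(p)-4\gamma(q)$ and $V$ of $\alpha$ vanishes identically.*

*Proof.* As $\alpha\to1$, the first two tend to $4g$ and $-6g$.

For $V$, put $T=\alpha^2$, so that $p^2=(3-T)^2/(4T)$. The possible inner edges are listed below by the indices of the leaves on one side.

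| Leaves | Argument of $G$ | Leaves | Argument of $G$ |
|---|---|---|---|
| 11, 22 | $4$ | 113 | $T$ |
| 13, 24 | $(T-1)/2$ | 114 | $9/T$ |
| 14, 23 | $(9/T-1)/2$ | 123 | $p^2$ |
| 12 | $1-p^2$ | 112, 122 | $3-2p^2$ |
| 34 | $4-4p^2$ | | |

Thus $V$ is rational in $T$, and we may test it outside the physical interval. Put $H(T)=G(4)+2G((T-1)/2)$. As $T\to0$, every edge other than 11, 22, 13, 24 and 113 contributes $O(T^2)$. A tree has at most two edges of types 13 and 24. Therefore
$$V=G(T)(6+wH)^2+6wH^2+O\big(T^2(1+H^2)\big). \tag{4}$$
If $w=0$, this shows $V\not\equiv0$. If $w>0$ and $\sigma<0$, then $G(0)>0$. The two main terms together then exceed a positive multiple of $1+H^2$, so again $V\not\equiv0$.

It remains to treat $w>0$ and $0<\sigma<1$. Suppose $V\equiv0$. Put $S=(3-\sigma)(1+\sigma)$ and
$$H_0=-H(0)=\frac1{P(4)}+\frac8{3(1+2\sigma)},\qquad H_1=-H(\sigma)=\frac1{P(4)}+\frac8S.$$
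At $T=\sigma$, every entry of the table except that of 113 lies outside $[\sigma,1]$. The residue of $V$ there is thus a nonzero multiple of $(6-wH_1)^2$, so $w=6/H_1$. Letting $T\to0$ in (4) now gives
$$(H_1-H_0)^2=\sigma H_0^2H_1.$$
On the other hand,
$$0<H_1-H_0=\frac{8\sigma(4+\sigma)}{3(1+2\sigma)S}<\frac{\sigma(4+\sigma)}{S}H_0,\qquad H_1>\frac8S.$$
Together these imply $\sigma(4+\sigma)^2>8S$. This is false, since $\sigma(4+\sigma)^2<25\sigma<24+8\sigma<8S$. ∎

### 3.2 Choice of the transverse period

We take $\alpha=n_1/n_2$ with integers $n_1,n_2$, and use the period $2\pi n$ in $y$, where $n=n_1n_2$. A nonzero vector $k\in\mathbb R\times\frac1n\mathbb Z$ is *critical* if $P(|k|^2)=0$. It is *passive* if it is critical but not active.

**Lemma 2.** *The integers can be chosen so that $n$, $nq$, $np$ are odd integers, the three quantities in Lemma 1 are finite and nonzero, and the following hold.*

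- **(N1)** *A sum of at most nine active vectors vanishes only if it vanishes identically in $\alpha$.*
- **(N2)** *No passive vector has $k_x\in\kappa\mathbb Z$.*
- **(N3)** *No two passive vectors differ by $\pm k_0$, or by a nonzero sum of one or two oblique vectors.*

*Proof.* Choose a closed interval $J\subset(1,\sqrt3)$ near 1 on which $p^2>\sigma$, (N1) holds, and the three quantities are finite and nonzero.

A violation of (N2) or (N3) gives a passive solution of one of finitely many systems
$$|k|=r,\ \ k_x=m\kappa,\qquad\text{or}\qquad |k|=r,\ \ |k-K|=r'.$$
Here $r$ and $r'$ equal 1 or, if $\sigma>0$, possibly $\sqrt\sigma$. The vector $K$ is one of the differences in (N3). After shrinking $J$, the real solutions form finitely many analytic branches $k(\alpha)$. Call a branch *special* if $Y(\alpha)=\alpha k_y(\alpha)$ is a polynomial of degree at most 2.

**1. Classification of special branches.** Suppose first that $k_x=m\kappa$ or $K_x\ne0$. Then $c=k_x/\kappa$ is rational in $\alpha$. In the second case this follows from $2k\cdot K=r^2-r'^2+|K|^2$. We have
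$$\tfrac1{16}c^2(\alpha^2-1)(9-\alpha^2)=r^2\alpha^2-Y^2.$$
The quartic on the left has simple roots, so $c$ has no poles. Comparing degrees shows that $c$ is constant. Then
$$16Y^2=c^2\alpha^4+(16r^2-10c^2)\alpha^2+9c^2,$$
and this is a square only if $c^2\in\{0,r^2,4r^2\}$. Hence $k$ is $r$ times an active vector.

Suppose next that $K_x=0$. Then $|K_y|\in\{1,2q,2p\}$ and
$$k_y=\frac{K_y}2+\frac{r^2-r'^2}{2K_y}.$$
If $|K_y|=1$, then $k_y$ is a constant with $0<|k_y|<1$. In the other two cases $Y$ has complex poles unless $r=r'$. If $r=r'$, then $|k_y|\in\{q,p\}$, and $k$ is active because $q^2>p^2>\sigma$.

So on every special branch that is not active, $k_y$ equals $s$, $sq$ or $sp$, where $s$ belongs to a finite set of non-integers.

**2. Exclusion of special branches.** Let $D$ be an even common denominator of the rational values of $s$. Require $n_1\equiv n_2\equiv1\pmod{4D}$. Then
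$$n,\qquad nq=\frac{n_1^2+3n_2^2}4,\qquad np=\frac{3n_2^2-n_1^2}2$$
are integers congruent to 1 modulo $D$. Hence $nk_y\notin\mathbb Z$ on these branches.

**3. Exclusion of the other branches.** Let there be $j_0$ of them, and shrink $J$ so that $Y'''\ne0$ on each. For large $n_2$, take $3j_0+1$ consecutive admissible values of $n_1$ with $n_1/n_2\in J$.

Suppose that on one branch $nk_y=n_2^2Y(n_1/n_2)$ is an integer at four of these values. Its third divided difference is then a rational number whose denominator is bounded independently of $n_2$. It also equals $Y'''(\alpha_*)/(6n_2)\ne0$ for some $\alpha_*\in J$. This is impossible for large $n_2$. Each branch therefore excludes at most three values, and at least one value remains. ∎

### 3.3 The reduced equations

Fix these choices. Replace $\partial_y^2$ in (2) by $(1+\lambda)\partial_y^2$, with $\lambda$ small; this only adjusts the period. If $v=0$, work in the invariant space of Fourier modes with $nk_y$ odd. That removes the zero mode when $\epsilon=1$.

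Write (2) as a first-order system in $x$ on $H^3\times H^2\times H^1\times L^2$, using spatial dynamics as in [5]. At $\lambda=0$, its imaginary eigenvalues are the finitely many $ik_x$ with $k$ critical. The remaining spectrum is bounded away from the imaginary axis. The resolvent at $i\xi$ is $O(1/|\xi|)$, because $P(\xi^2+k_y^2)\ge\frac12(\xi^2+k_y^2)^2$ for large $|\xi|$.

The center manifold theorem in Hilbert spaces [11, 12] therefore applies. It gives a reduced equation of any prescribed finite smoothness, whose small solutions yield solutions of (2). The reduced equation inherits translation and reflection in $y$, and reversibility in $x$. Its variables are an amplitude $a_k$ for each critical $k$ with $k_x\ne0$, and a Jordan pair for each of $\pm k_0$.

By the normal form theorem with parameters and symmetries [12, Chapter 3], we may also assume the following through degree 8. A monomial occurs in the equation for a variable with wave vector $k$ only if its own wave vectors sum to $k$.

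Now restrict to functions even in $y$. The variables become

- $a_1=a_{k_1}=a_{k_2}$ and $a_2=a_{-k_3}=a_{-k_4}$;
- a real Jordan pair $(A,E)$;
- passive amplitudes $b_j$, indexed by $j\ge3$, with $x$-wave numbers $\xi_j$.

The active part of $u$ is, to first order,
$$4\operatorname{Re}a_1\cos qy+4\operatorname{Re}a_2\cos py+2A\cos y. \tag{5}$$
The reverser conjugates $a_j$ and $b_j$ and changes the sign of $E$. Write $a_j=\sqrt{I_j}\,e^{i\varphi_j}$ and $Q=a_1^4\bar a_2^2$.

**Lemma 3.** *Let $|a_1|,|a_2|$ be comparable to a small number $\delta$. Let $\lambda,A=O(\delta^2)$, $E=O(\delta^4)$ and $b_j=O(\delta^6)$. Then*
$$\begin{aligned}
I_1'&=-4C_0\operatorname{Im}Q+O(\delta^7),& I_2'&=C_0\operatorname{Im}Q+O(\delta^7),\\
\varphi_j'&=j\kappa+\ell_j+O(\delta^3)\quad(j=1,2),& b_j'&=i(\xi_j+\ell_j)b_j+O(\delta^9),\\
A'&=E+O(\delta^5),& E'&=\Lambda A+g_1A^3+O(\delta^7).
\end{aligned} \tag{6}$$
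*Here $C_0=V/(8\kappa(1-\sigma))$, $g_1=g/(1-\sigma)$, and the $\ell_j$ are real linear forms in $(I_1,I_2,\lambda)$. The smooth function $\Lambda(I_1,I_2,\lambda)$ vanishes at 0 and has linear part*
$$\Lambda_1=\lambda+\frac{2\gamma(q)I_1+2\gamma(p)I_2}{1-\sigma}.$$
*When $\Lambda_1=I_2=0$,*
$$2\ell_1-\ell_2=\frac{\beta I_1}{4\kappa(1-\sigma)}. \tag{7}$$
*The error bounds persist under two differentiations in the phases and the correspondingly rescaled variables.*

*Proof.* **1. Form of the equations.** By (N1) and (3), a purely active monomial of $\bar a_ja_j'$ is a monomial in $I_1,I_2,Q,\bar Q$ times a monomial of even degree in $(A,E)$. It is divisible by $I_j$, $Q$ or $\bar Q$. By reversibility, its coefficient is imaginary if it is even in $E$. So the only term of $I_j'$ larger than $O(\delta^8)$ is a multiple of $\operatorname{Im}Q$.

The purely active terms of $A'$ and $E'$ have the same form, with odd degree in $(A,E)$. Those without $Q$ or $\bar Q$ are odd in $E$ for $A'$ and even in $E$ for $E'$. Any term in an active equation that contains a passive variable is $O(\delta^7)$.

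By (N2), a passive equation has no purely active term through degree 8. By (N3), its terms of size at least $\delta^8$ are diagonal, and reversibility makes their coefficients imaginary. The Taylor remainder is $O(\delta^9)$. Differentiation in the rescaled variables preserves all these orders.

**2. Coefficients.** Substitute the Taylor expansion of $u$ in the reduced variables into (2). Consider a monomial in the oblique amplitudes with total wave vector $K$, none of whose proper divisors of degree at least 2 has a critical wave vector. Multiply each Taylor coefficient by the factorials of its exponents.

If $K$ is not critical, comparison of coefficients gives
$$u_{\mathcal S}=G(|K|^2)\Big(-2\nu\sum u_{\mathcal S_1}u_{\mathcal S_2}+6\sum u_{\mathcal S_1}u_{\mathcal S_2}u_{\mathcal S_3}\Big).$$
The sums run over partitions of the list $\mathcal S$ of factors into two and three parts. This recursion generates the trees of Section 3.1.

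If $K$ is critical, the bracket is the amplitude $\mathcal V$ of $(\mathcal S,-K)$. It is balanced by the derivative of the symbol, so the monomial has coefficient
$$\frac{-i\,\mathcal V}{2K_x(1-\sigma)}$$
in $a_K'$. For the cubic terms of $E'$, the same comparison uses $P(1-\partial_x^2)=-(1-\sigma)\partial_x^2+\partial_x^4$ and gives $\mathcal V/(1-\sigma)$.

By (N1) and (N2), the condition on divisors holds for the cubic monomials and for the quintic monomials arising from (3). Removing the factorials gives the terms
$$-\frac{iV\,\bar a_1^3a_2^2}{4\kappa(1-\sigma)}\ \text{ in }a_1',\qquad -\frac{iV\,a_1^4\bar a_2}{16\kappa(1-\sigma)}\ \text{ in }a_2',$$
and hence $C_0$. The cubic terms and the dispersion relation $k_x^2=1-(1+\lambda)k_y^2$ give $g_1$ and $\Lambda_1$. At $I_2=0$ they also give
$$\ell_1=-\frac{\lambda q^2}{2\kappa}-\frac{g+\gamma(\kappa^2-q^2)}{2\kappa(1-\sigma)}I_1,\qquad
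\ell_2=-\frac{\lambda p^2}{4\kappa}-\frac{\gamma(2\kappa^2+pq)+\gamma(2\kappa^2-pq)}{4\kappa(1-\sigma)}I_1.$$
Since $4q^2-p^2=3$, formula (7) follows. ∎

## 4. Quantifying chaos using finitely many periodic orbits

This section is independent of the SH equation. Let $R$ be an orthogonal involution of $\mathbb R^d$, and let $U$ be an $R$-invariant open set. Consider a continuous vector field with
$$z'=F(\tau,z),\qquad F(\tau+2L,z)=F(\tau,z),\qquad F(-\tau,Rz)=-RF(\tau,z),$$
where $L\ge1$. Assume that $F$ is $C^2$ in $z$, and that $|z|$, $|D_zF|$, $|D_z^2F|$ are at most $K_*$ on $U$. Norms of functions are supremum norms.

A *symmetric orbit of length $L$* is a solution on $[0,L]$ with both ends in $\operatorname{Fix}R$. We extend curves on $[0,L]$ by $z(-\tau)=Rz(\tau)$ and period $2L$. A symmetric orbit then solves the equation on all of $\mathbb R$.

For a curve $z$, put $\mathcal D_zf=f'-D_zF(\tau,z)f$. Call $z$ *$B$-regular* if the following hold.

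- **(a)** For every bounded $h$ on $[0,L]$, the equation $\mathcal D_zf=h$ has a solution with $f(0),f(L)\in\operatorname{Fix}R$ and $\|f\|\le B\|h\|$.
- **(b)** There is a $\zeta$ with $|\zeta|=1$ such that, for every bounded complex $h$ on $[0,2L]$, the equation has a solution with $f(2L)=\zeta f(0)$ and $\|f\|\le B\|h\|$.

The problem in (b) has index zero, so its solution is unique. No hyperbolicity is assumed.

**Theorem 2.** *There are constants $c=c(d)$ and $B_*=B_*(d,K_*,s_0)$, independent of $L$, with the following property. Let $B\ge B_*$, and let $z_1,\dots,z_M$ be $B$-regular symmetric orbits of length $L$ whose $s_0$-neighborhoods lie in $U$. Then, for arbitrarily large integers $S$, at least*
$$(MB^{-c})^S$$
*words $(i_0,\dots,i_{S-1})$ are realized. This means that some symmetric orbit of length $SL$ stays within $2/B$ of $z_{i_j}$ on $[jL,(j+1)L]$ for each $j$.*

Thus more than $B^c$ well separated regular orbits force positive entropy. Selecting many orbits with nearby endpoints is familiar from Katok's work on hyperbolic measures [13]. Here the selection includes the linearized boundary data, and it is repeated at infinitely many scales.

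*Proof.* Constants $C$ depend only on $d$ and $K_*$. We use three elementary facts.

*Jumps.* Prescribed jumps at points of $L\mathbb Z$, and defects in the boundary conditions, can be absorbed by piecewise linear functions supported on unit intervals. So (a) and (b) also solve problems with such data, with bound $CB$. Applying this to a homogeneous solution on $[0,L]$, extended by zero, and using uniqueness in (b), we get
$$\|f\|\le CB\big(|f(0)|+|f(L)|\big)\quad\text{whenever }\mathcal D_zf=0\text{ on }[0,L]. \tag{8}$$

*Perturbation.* A change of at most $1/(2B)$ in the coefficient of $\mathcal D_z$ preserves regularity with constant $2B$, by a geometric series.

*Correction.* Let a $B$-regular Lipschitz curve have ends in $\operatorname{Fix}R$ and residual $\|z'-F\|\le e$. Suppose $4K_*B^2e\le1$ and that its $2Be$-neighborhood lies in $U$. Successive corrections by (a) start with size $Be$ and shrink by at least one half each time. They converge to a $2B$-regular symmetric orbit within $2Be$ of the curve.

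Fix $d+1$ distinct primes larger than $2(d+4)$. Let $W$ be a finite labelled family of $B$-regular symmetric orbits of length $L$.

**1. Selection.** To $z\in W$ attach $z(0)$, $z(L)$, and the orthogonal projection of $\mathbb R^{2d}$ onto
$$\Gamma_z=\{(f(0),f(L)):\mathcal D_zf=0\}.$$
These data lie in a bounded subset of a Euclidean space whose dimension depends only on $d$. Put $e=B^{-2d-8}$. For a suitable $c(d)$ and large $B$, there is a subfamily $W'$ with $|W'|\ge|W|B^{-c/2}$ whose data agree to within $e$. Fix $z_*\in W'$.

**2. Repetition.** We show that, for one of the fixed primes $N$, the orbit $z_*$ is $CB^{d+1}$-regular as an orbit of length $NL$.

Let $Z$ be the homogeneous matrix solution with $Z(2L)-\zeta Z(0)=I$. Then $\|Z\|\le CB$ on $[0,2L]$. To solve (b) with another unit multiplier $\xi$, add $Z\mathbf c$ to the solution $f$ for $\zeta$. The condition on the vector $\mathbf c$ is
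$$\big(I+(\zeta-\xi)Z(0)\big)\mathbf c=(\xi-\zeta)f(0).$$
The determinant $\Delta(\xi)$ of this matrix has degree at most $d$, and $\Delta(\zeta)=1$. If $\xi$ is at distance at least $s$ from its zeros, factorization gives $|\Delta(\xi)|\ge(s/(s+2))^d$. Cramer's rule then solves the $\xi$-problem with bound $C_sB^{d+1}$.

Consider all $N(d+1)$-th roots of unity, as $N$ runs over the fixed primes. Let $2s$ be the least distance between two of them. At most $d$ of them are closer than $s$ to a zero of $\Delta$; call these bad.

The $d+1$ sets $\{\xi^N=1,\ \xi\ne1\}$ are disjoint, so one contains no bad point. This fixes $N$. Likewise one of the $d+1$ sets $\{\xi^N=\zeta'\}$, with $\zeta'^{\,d+1}=1$, contains no bad point.

For (b) at length $NL$, extend $h$ with multiplier $\zeta'$ and split it into the components
$$h_\xi(\tau)=\frac1N\sum_{j=0}^{N-1}\xi^{-j}h(\tau+2jL),\qquad \xi^N=\zeta'.$$
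Solve for each component and add.

For (a), extend $h$ by $h(-\tau)=-Rh(\tau)$ with period $2NL$, and split it over $\xi^N=1$. The component $h_1$ has the same symmetry and period $2L$, so the original (a) solves it. The other components have good multipliers. Add the solutions, take the real part, and replace $f$ by $\frac12(f(\tau)+Rf(-\tau))$. This proves the claim.

**3. Concatenation.** Choose any $N$ members of $W'$, with repetition allowed. Let $\hat z$ equal the $j$-th of them on $[jL,(j+1)L]$, for $0\le j<N$. Its jumps are at most $e$, and its ends lie in $\operatorname{Fix}R$. We claim that $\hat z$ is $CB^{d+3}$-regular. The argument is the same for (a) and (b).

First solve $\mathcal D_{\hat z}f=h$ separately on each block, with bound $B\|h\|$. This leaves jumps and boundary defects of size $\mathcal J\le CB\|h\|$. By Step 2, there is a piecewise homogeneous solution along $z_*$, of size $CB^{d+1}\mathcal J$, with the opposite jumps and defects.

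On each block, project the end values of that solution onto the space $\Gamma_z$ of the orbit actually used there, or onto its mirror image on odd blocks. This moves them by at most $CeB^{d+1}\mathcal J$. By (8), the homogeneous solution with the projected end values has size at most $CB^{d+2}\mathcal J$. Adding these solutions reduces the jumps and defects to $CeB^{d+1}\mathcal J\le\mathcal J/2$. Iteration proves the claim.

**4. Correction.** Remove the jumps of $\hat z$ on unit intervals, keeping its ends. The resulting curve has residual at most $Ce$ and is still $CB^{d+3}$-regular. Since $eB^{2d+6}=B^{-2}$, the correction fact applies for large $B$. It gives a $B^{d+4}$-regular symmetric orbit of length $NL$ within $1/B$ of $\hat z$. We have produced $|W'|^N$ labelled orbits.

**5. Iteration.** Repeat these steps with $B_k=B^{(d+4)^k}$, obtaining families $W_k$ of lengths $L_k$. The total displacement is at most $\sum1/B_k\le2/B$, so all curves remain well inside $U$. Distinct labels give distinct words in the original orbits, since odd blocks only reverse a subword.

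Each prime exceeds $2(d+4)$, so $(\log B_k)/L_k\le2^{-k}(\log B)/L$. Hence
$$\frac{\log|W_{k+1}|}{L_{k+1}}\ge\frac{\log|W_k|}{L_k}-2^{-k-1}\,\frac{c\log B}{L}.$$
Summing gives $|W_k|\ge(MB^{-c})^{L_k/L}$. ∎

## 5. Phase space analysis of the reduced equations

### 5.1 The slow system

Put $I_j=\delta^2\rho_j$, and replace $(A,E)$ by $(\delta^2A,\delta^4E)$. Regard $\lambda$ as a variable with $\lambda'=0$. Since $\partial_\lambda\Lambda(0)=1$, we may use $\mu=\Lambda/\delta^4$ as a coordinate in its place. Introduce another constant variable $\eta$, and define the slow position $\tau$ by
$$x=(\delta^{-2}+\eta)\tau.$$

For bounded $\mu$, the relation $\Lambda_1=0$ holds to leading order. Use it to regard each $\ell_j$ as a linear form in $\rho=(\rho_1,\rho_2)$. Fix $\rho^*=(1,\rho_2^*)$, with $\rho_2^*>0$ small as specified in Section 5.2. By (7),
$$\Omega=2\ell_1(\rho^*)-\ell_2(\rho^*)$$
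is close to a fixed nonzero number.

For positive integers $N$ and $m$, with $m$ large, define $L$ and $\delta$ by
$$L=\frac{\pi N}{|\Omega|},\qquad \kappa\delta^{-2}+\ell_1(\rho^*)=\frac{\pi m}L.$$
Pass to rotating phases:
$$\varphi_1=\frac{\pi m\tau}L+\theta_1,\qquad \varphi_2=\frac{2\pi m\tau}L-\Omega\tau+\theta_2.$$

At $\rho=\rho^*$ and $\eta=0$, the $j$-th passive frequency in $\tau$ is
$$\xi_j\delta^{-2}+\ell_j(\rho^*)=\frac\pi L\Big(\frac{m\xi_j}\kappa+N\omega_j\Big),\qquad \omega_j=\frac{\ell_j(\rho^*)-\xi_j\ell_1(\rho^*)/\kappa}{|\Omega|}.$$
By (N2), $d_0=\min_j\operatorname{dist}(\xi_j/\kappa,\mathbb Z)$ is positive. Dirichlet's approximation theorem gives arbitrarily large $N$ with $\operatorname{dist}(N\omega_j,\mathbb Z)\le d_0/2$ for all $j$. It also gives a sequence $m\to\infty$ along which every $(m-1)\xi_j/\kappa$ tends to 0 modulo 1. We use only such $N$ and $m$.

Replace $b_j$ by $\delta^6b_je^{i\pi m_j\tau/L}$, with suitable integers $m_j$. The residual frequencies then converge to numbers $\varpi_j$ with
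$$|\varpi_j|\le\pi/L,\qquad |\sin\varpi_jL|\ge\sin(\pi d_0/2). \tag{9}$$

The exact system for $z=(\rho,\eta,\theta,\mu,A,E,b)$ is now $2L$-periodic in $\tau$. It is reversible, with $\operatorname{Fix}R=\{\theta=0,\ E=0,\ \operatorname{Im}b=0\}$. For fixed $N$, Lemma 3 shows that as $m\to\infty$ it converges to
$$\begin{aligned}
&\rho'=0,\qquad \eta'=0,\qquad \theta_j'=j\kappa\eta+\ell_j(\rho-\rho^*),\\
&\mu'=C_1\rho_1^2\rho_2\sin(2\Omega\tau+4\theta_1-2\theta_2),\\
&A'=E,\qquad E'=\mu A+g_1A^3,\\
&b_j'=i\big(\varpi_j+\xi_j\eta+\ell_j(\rho-\rho^*)\big)b_j.
\end{aligned} \tag{10}$$
The convergence is $C^2$ in $z$ on compact sets with $\rho_1,\rho_2>0$, uniformly in $\tau$. By Lemma 2,
$$C_1=\frac{2C_0\big(\gamma(p)-4\gamma(q)\big)}{1-\sigma}\ne0.$$

### 5.2 Exponentially many symmetric orbits

Take $\rho=\rho^*$ and $\eta=\theta=b=0$. Then (10) reduces to the forced Duffing equation
$$A''=(\mu_0+\chi\cos2\Omega\tau)A+g_1A^3,\qquad \chi=-\frac{C_1\rho_2^*}{2\Omega}\ne0, \tag{11}$$
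where $\mu_0$ is free. If $g_1<0$, take $\mu_0=1$. If $g_1>0$, take $\mu_0=-2$. At $\chi=0$ there is then a saddle connection, respectively
$$A_0=\sqrt{2/|g_1|}\,\operatorname{sech}\tau\qquad\text{or}\qquad A_0=\sqrt{2/g_1}\,\tanh\tau.$$
In both cases $A_0A_0'=-(\operatorname{sech}^2\tau)'/g_1$. The Melnikov function is therefore
$$\int_{\mathbb R}A_0A_0'\cos2\Omega(\tau+\tau_0)\,d\tau=-\frac{4\pi\Omega^2}{g_1\sinh\pi\Omega}\,\sin2\Omega\tau_0.$$
Its zeros are simple, uniformly as $\rho_2^*\to0$. By Melnikov's theorem [14, Section 4.5], the period map of (11) has a transverse connection between hyperbolic fixed points once $\rho_2^*$ is small. Fix such a $\rho_2^*$.

The fixed points are symmetric under the reverser, by uniqueness. Together with the connection and its mirror image, they form a compact hyperbolic set. In the heteroclinic case, the mirror image provides the return path.

The shadowing theorem [15] states that each sufficiently accurate pseudo-orbit in this set is shadowed by a unique orbit. The variational equations along these orbits have exponential dichotomies with uniform constants.

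Divide the $N$ forcing periods of $[0,L]$ into slots of a fixed large length $N_0$. In each slot, either stay at a chosen saddle or make one excursion and return. Stay at the saddle during any leftover periods. Reflect this pseudo-orbit about $0$ and $L$. By uniqueness, its shadow has the same symmetries.

We obtain
$$M=2^{\lfloor N/N_0\rfloor}$$
symmetric orbits of (10) of length $L$. They lie in a compact set independent of $N$. The $A$-components of any two differ by at least a fixed $s_1>0$ throughout some subinterval of $[0,L]$ of fixed length.

### 5.3 Polynomial regularity

These orbits are $CL^3$-regular, with $C$ independent of $N$. To see this, note that the linearization of (10) is triangular in the order $(\rho,\eta)$, $\theta$, $\mu$, $(A,E)$, and that the passive block decouples.

For (a), integrate the first two blocks from zero initial data. Then correct the initial values of $(\rho_1,\eta)$ by $O(L\|h\|)$ so that the $\theta$-components vanish at $L$. This is possible because
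$$\det\frac{\partial(\theta_1',\theta_2')}{\partial(\rho_1,\eta)}=\frac{\beta}{4(1-\sigma)}\ne0.$$
The components $(\rho,\eta)$, $\theta$ and $\mu$ are then $O(L\|h\|)$, $O(L^2\|h\|)$ and $O(L^3\|h\|)$. The dichotomy solves the Duffing block with a bounded loss. After the forcing is extended by reflection, the unique bounded solution satisfies the boundary conditions. By (9), each passive equation has a solution of size $O(L\|h\|)$ that is real at both ends.

For (b), choose $\zeta$ at a distance from 1 and from all $e^{\pm2i\varpi_jL}$ that is bounded below in terms of the dimension. The same triangular argument gives the same bounds.

The constants $d,K_*,s_0$ of Theorem 2 can be chosen independently of $N$. Since $M$ grows exponentially, we can fix $N$ so large that, with $B=4CL^3$,
$$B\ge B_*,\qquad MB^{-c}>1,\qquad 1/B\ll s_1.$$
Finally take $m$ large. By the perturbation and correction facts, the $M$ orbits persist as $B$-regular symmetric orbits of the exact system, with displacement tending to zero. Theorem 2 therefore applies to the exact system.

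## 6. Entropy, Lyapunov exponent and fractal dimension of the spatial series

Each orbit supplied by Theorem 2 gives a solution on the whole plane of size $O(\delta)$, with its own constant values of $\eta$ and $\lambda$. We now complete the proof of Theorem 1.

### 6.1 Entropy of a row

By (5), the row $u(\cdot,0)$ equals $4\operatorname{Re}(a_1+a_2)+2\delta^2A$, plus a quadratic form in $a_1,a_2,\bar a_1,\bar a_2$, plus $O(\delta^3)$. Average it in $\tau$ against a smooth nonnegative bump of fixed width and mass 1.

Apart from $I_1$ and $I_2$, the linear and quadratic monomials in the $a_j,\bar a_j$ oscillate with frequency of order $\delta^{-2}$. One integration by parts makes their averages $O(\delta^3)$. Thus, for fixed constants $c_1,c_2$,
$$\delta^{-2}\langle u(\cdot,0)\rangle=\langle2A+c_1\rho_1+c_2\rho_2\rangle+O(\delta).$$
Along our orbits, $|\rho-\rho^*|\le2/B+o(1)$. So two distinct realized words of length $S$ give rows that differ by at least $s_1\delta^2$ at some $\tau\in[0,SL]$.

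Let $\Sigma$ be the closure of the values of all these orbits at $\tau\in2L\mathbb Z$. It is compact and invariant under the period map. Send each point of $\Sigma$ to the triple consisting of $\eta$, $\lambda$ and the row as a function of $\tau$. By the separation just proved, translation by $2L$ has entropy at least $2\log(MB^{-c})>0$ on the image.

The variational principle gives an ergodic measure of positive entropy on this image. Since $\eta$ and $\lambda$ are invariant, they are almost surely constant. Keep the solutions from $\Sigma$ with these values, add their $x$-translates, and undo the rescalings. This gives a pattern set $\mathcal K$ with property 1.

### 6.2 Largest Lyapunov exponent

The phase portrait of $\mathcal K$ lies in the center manifold for one value of $\lambda$. It carries an ergodic measure of positive entropy. Ruelle's inequality [16] bounds the entropy of an ergodic measure of a $C^1$ map by the sum of its positive Lyapunov exponents. Applied to the reduced flow, cut off away from the portrait, it gives property 2.

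### 6.3 Fractal dimension

The upper box dimension is finite because the center manifold is finite-dimensional.

Since $d\varphi_1/dx=\kappa+O(\delta^2)>0$, the set $\{\varphi_1=0\bmod2\pi\}$ is a global transverse section of the portrait. Its return map has positive entropy $h_0$ and a Lipschitz constant $\Theta>1$.

Points whose first $j$ iterates separate by $s$ are initially at distance at least $s\Theta^{-j}$. Hence the section has lower box dimension at least $h_0/\log\Theta$. Short flow segments through it form a bi-Lipschitz copy of its product with an interval. The portrait therefore has lower box dimension at least
$$1+\frac{h_0}{\log\Theta}>1.$$
This proves property 3 and completes the proof of Theorem 1. ∎

## 7. Summary

The planar SH equation has stationary patterns with chaotic rows, a positive spatial Lyapunov exponent, and a phase portrait of fractal dimension greater than 1. For the cubic equation, the proved range of stationary chaos grows from $\epsilon\ge1.969\ldots$ to the optimal range $\epsilon>0$. For the quadratic-cubic equation, the result covers both parameter pairs with $\epsilon=0.3$ in [1] and excludes chaotic pattern sets at the two pairs with $\epsilon=-0.3$.

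The patterns depend on both coordinates, so the one-dimensional problem below the threshold of [3] is not settled here. The curve $g=0$ is also left open. We do not claim that the patterns are stable in time or that the phase-space dimension is below 2, and we do not address the finite-scale Hurst exponents reported in [1].
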